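\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title{A short proof of Tokushige's conjecture for cross-$t$-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Families $\cA$ and $\cB$ are cross-$t$-intersecting if each member of $\cA$ shares at least $t$ elements with each member of $\cB$. Tokushige conjectured that such families of $k$-subsets of $[n]$ satisfy $|\cA||\cB|\le\binom{n-t}{k-t}^2$ whenever $n\ge(t+1)(k-t+1)$, and Zhang and Wu proved this for $t\ge3$. We give a short elementary proof of their theorem, including all cases of equality. The main step is to add two linear inequalities; it replaces the polynomial estimates and the exceptional parameters of the earlier proof. With one more count, the same argument also gives the case $t=2$, first settled by Tanaka and Tokushige by semidefinite programming.
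\end{abstract}

\section{Introduction}

Let $t\le k\le n$ be positive integers, let $[n]=\{1,\ldots,n\}$, and let $\binom{[n]}k$ be the family of $k$-subsets of $[n]$. A family is {\it $t$-intersecting} if any two of its members share at least $t$ elements. The following theorem is due to Erd\H{o}s, Ko and Rado \cite{EKR} for $t=1$ and for large $n$, to Frankl \cite{Fra1978} for $t\ge15$, and to Wilson \cite{Wil} in general.

\begin{theo}[Erd\H{o}s--Ko--Rado Theorem]\label{ekr}
If $n\ge(t+1)(k-t+1)$, then a $t$-intersecting subfamily of $\binom{[n]}k$ has at most $\binom{n-t}{k-t}$ members.
\end{theo}

For $r\ge0$ and a set $T\subseteq[n]$ of size $t+2r$, put
\[
\cF(T)=\left\{F\in\binom{[n]}k:|F\cap T|\ge t+r\right\},\qquad \cF_r=\cF([t+2r]).
\]
These families are $t$-intersecting, and $\cF_0$ attains the bound of Theorem \ref{ekr}. Ahlswede and Khachatrian \cite{AK} showed that for every $n>2k-t$ some $\cF_r$ is a largest $t$-intersecting family.

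Two families $\cA$ and $\cB$ are {\it cross-$t$-intersecting} if $|A\cap B|\ge t$ whenever $A\in\cA$ and $B\in\cB$. For $t=1$, a product version of Theorem \ref{ekr} was found by Pyber \cite{Pyber}, and its sharp form for two different uniformities by Matsumoto and Tokushige \cite{MT}. For general $t$, Tokushige obtained the following result from eigenvalues.

\begin{theo}[Tokushige \cite{Tok}]
If $k/n<1-2^{-1/t}$, then cross-$t$-intersecting families $\cA,\cB\subseteq\binom{[n]}k$ satisfy $|\cA||\cB|\le\binom{n-t}{k-t}^2$.
\end{theo}

He conjectured that the hypothesis of Theorem \ref{ekr} is enough. Frankl, Lee, Siggers and Tokushige \cite{FLST} proved the bound for $t\ge14$ and $n\ge(t+1)k$. The conjecture was then settled by Zhang and Wu \cite{ZW} for $t\ge3$, and by Tanaka and Tokushige \cite{TT} for $t=2$. The method of \cite{ZW} has since been extended to different uniformities (see Bao and Ji \cite{BJ} and Bao, Ji and Xiang \cite{BJX}) and to biased measures (Wu and Feng \cite{WF}). Our purpose is to give a short proof of the theorem of Zhang and Wu.

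\begin{theo}[Zhang and Wu \cite{ZW}]\label{main}
Let $3\le t\le k\le n$ and $n\ge(t+1)(k-t+1)$. All cross-$t$-intersecting families $\cA,\cB\subseteq\binom{[n]}k$ satisfy
\[
|\cA||\cB|\le\binom{n-t}{k-t}^2,
\]
with equality if and only if $\cA=\cB$ is a $t$-intersecting subfamily of $\binom{[n]}k$ of maximum size.
\end{theo}

We keep three ingredients of \cite{ZW}: shifting, a pair of exchanges modelled on those of \cite{AK}, and a count of upper shadows. In place of generating sets we use the maximal necessary intersection point of Gupta, Mogge, Piga and Sch\"ulke \cite{GMPS}.

The simplification lies in how the two exchanges are combined. In \cite{ZW}, and likewise in \cite{WF}, the resulting inequalities are multiplied. In \cite{ZW} this leads to an inequality in five parameters, which takes four lemmas and separate calculations for six exceptional triples. A seventh triple requires a classification of generating sets and a theorem on sums of sizes. Here we normalize the two inequalities so that they become linear, and add them. This bounds each family separately (Theorem \ref{key}), after which one two-line estimate serves for all $t\ge3$. For $t=2$ and a restricted range of parameters, an equivalent comparison appears in expanded form as one of the five key inequalities of \cite{BJX} (their Lemma 3.3), where it is checked by calculus. We assume nothing beyond the basic properties of shifting; in particular, we use neither Theorem \ref{ekr} nor the theorem of Ahlswede and Khachatrian.

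Section 2 contains what we need about shifting. We prove the basic inequalities in Section 3 and Theorem \ref{main} in Section 4. The appendix, which is not needed for Theorem \ref{main}, extends the proof to $t=2$.

\section{Preliminaries}

If $k=t$, two nonempty cross-$t$-intersecting families consist of one and the same set, and there is nothing to prove. From now on we assume $2\le t<k$ and $n\ge(t+1)(k-t+1)$. The last condition can be written as
\begin{equation}\label{d}
d:=n-2k+t-1\ge(t-1)(k-t)>0.
\end{equation}
It is also equivalent to $n-k-1\ge t(k-t)$, so
\begin{equation}\label{F01}
|\cF_0|-|\cF_1|=|\cF_0\setminus\cF_1|-|\cF_1\setminus\cF_0|
=\binom{n-t-2}{k-t}-t\binom{n-t-2}{k-t-1}\ge0.
\end{equation}

We abbreviate $A\cup\{p\}$ and $A\setminus\{q\}$ to $A+p$ and $A-q$. For $p<q$, the {\it shift} $\Delta_{pq}$ acts on a family $\cA$ by replacing $A\in\cA$ with $A-q+p$ whenever $q\in A$, $p\notin A$ and $A-q+p\notin\cA$. A family fixed by all shifts is {\it left-compressed}. Applying the same shift to two cross-$t$-intersecting families preserves their sizes and keeps them cross-$t$-intersecting, and finitely many such steps make both left-compressed (see \cite{Fra1987,FLST}).

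Call a pair $(\cA,\cB)$ of cross-$t$-intersecting subfamilies of $\binom{[n]}k$ {\it optimal} if $|\cA||\cB|$ is as large as possible. Both families are then nonempty. Given such a pair, let $s$ be the least integer such that
\begin{equation}\label{s}
|A\cap B\cap[s]|\ge t\qquad\text{for all }A\in\cA,\ B\in\cB.
\end{equation}
Call $(A,B)\in\cA\times\cB$ {\it tight} if $|A\cap B\cap[s-1]|<t$. Tight pairs exist by the minimality of $s$.

\begin{lemma}\label{tight}
Let $(\cA,\cB)$ be an optimal pair of left-compressed families.
\begin{itemize}
\item[\rm(i)] If $(A,B)$ is tight, then $s\in A\cap B$ and $|A\cap[s]|+|B\cap[s]|=s+t$.
\item[\rm(ii)] If $A\in\cA$, then every $k$-set containing $A\cap[s]$ lies in $\cA$. The same holds for $\cB$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{s}, $s\in A\cap B$ and $|A\cap B\cap[s]|=t$. If some $p\in[s]$ lay outside $A\cup B$, then $A-s+p\in\cA$ and $B$ would violate \eqref{s}. Hence $[s]\subseteq A\cup B$, and the formula follows.

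(ii) By \eqref{s}, such a set meets every member of $\cB$ in at least $t$ elements. By optimality it lies in $\cA$.
\end{proof}

The next lemma is used only for the case of equality. It is due to Frankl, Lee, Siggers and Tokushige \cite{FLST}, and we include a version of their argument.

\begin{lemma}\label{undo}
Let $r\in\{0,1\}$ and $|T|=t+2r$. If $\cA$ and $\cB$ are cross-$t$-intersecting and $\Delta_{pq}(\cA)=\Delta_{pq}(\cB)=\cF(T)$, then $\cA=\cB=\cF(T')$ for some $T'$ with $|T'|=|T|$.
\end{lemma}

\begin{proof}
Let $\cC$ consist of the sets $C\subseteq[n]\setminus\{p,q\}$ with $C+p\in\cF(T)$ and $C+q\notin\cF(T)$. There are maps $\alpha,\beta:\cC\to\{p,q\}$ such that $\cA$ and $\cB$ arise from $\cF(T)$ by replacing each $C+p$ with $C+\alpha(C)$ and $C+\beta(C)$, respectively. We may assume $\cC\ne\emptyset$, so that $p\in T$ and $q\notin T$. With $U=T-p$ and $V=[n]\setminus(T+q)$,
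\[
\cC=\left\{(U\setminus X)\cup Y: X\in\binom Ur,\ Y\in\binom V{k-t-r}\right\}.
\]
Here $|U|=2r+t-1>2r$ and $|V|=2(k-t-r)+d>2(k-t-r)$.

Let $C,C'\in\cC$ satisfy $|C\setminus C'|\le1$. There is then room to choose $X''$ disjoint from $X\cup X'$ and $Y''$ disjoint from $Y\cup Y'$. The corresponding $C''\in\cC$ meets each of $C$ and $C'$ in exactly $t-1$ elements, which forces $\alpha(C)=\beta(C'')=\alpha(C')$. Any two members of $\cC$ are linked by such steps, so $\alpha$ is constant. By symmetry so is $\beta$, and the two constants agree. Thus $T'=T$ or $T'=T-p+q$ works.
\end{proof}

\section{The basic inequalities}

In this section $(\cA,\cB)$ is an optimal pair of left-compressed families. Fix a tight pair $(A_0,B_0)$, and put $i=|A_0\cap[s]|$ and $j=|B_0\cap[s]|$. Then $t\le i,j\le k$ and $i+j=s+t$. Set
\[
u=k-i+1,\qquad v=k-j+1,\qquad m=n-s+1=d+u+v.
\]
Let $\cP\subseteq\cA$ and $\cQ\subseteq\cB$ consist of the first and the second members, respectively, of the tight pairs $(A,B)$ with $|A\cap[s]|=i$ and $|B\cap[s]|=j$. We shall estimate
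\[
x=\frac{|\cA\setminus\cP|}{|\cP|}\qquad\text{and}\qquad y=\frac{|\cB\setminus\cQ|}{|\cQ|}.
\]
Let $\cE=\{A\cap[s-1]:A\in\cP\}$, a family of $(i-1)$-sets. By Lemma \ref{tight}, $\cP$ consists of all $k$-sets $F$ with $F\cap[s-1]\in\cE$ and $s\in F$. Hence
\begin{equation}\label{P}
|\cP|=|\cE|\binom{m-1}{u-1}.
\end{equation}

\begin{theo}\label{key}
$x\le v/d$ and $y\le u/d$.
\end{theo}

\begin{proof}
Let $\cP'$ consist of all $k$-sets $F$ with $F\cap[s-1]\in\cE$ and $s\notin F$. Each of them meets some member of $\cB$ in fewer than $t$ elements of $[s]$, so $\cP'\cap\cA=\emptyset$ by \eqref{s}. Also
\[
|\cP|+|\cP'|=|\cE|\binom mu=\frac mu|\cP|.
\]

The families $\cA\cup\cP'$ and $\cB\setminus\cQ$ are cross-$t$-intersecting. Indeed, suppose that $F\in\cP'$, $B\in\cB$ and $|F\cap B|<t$. Take $A\in\cP$ that agrees with $F$ on $[s-1]$. Then $(A,B)$ is tight, so $|B\cap[s]|=j$ by Lemma \ref{tight}(i), and $B\in\cQ$.

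By optimality, $|\cA\cup\cP'||\cB\setminus\cQ|\le|\cA||\cB|$. Dividing by $|\cP||\cQ|$ gives $(x+m/u)y\le(1+x)(1+y)$, in which the term $xy$ cancels. With $z=1+x+y$, this inequality and its symmetric counterpart read
\[
my\le uz,\qquad mx\le vz.
\]
Their sum is $m(z-1)\le(m-d)z$, that is, $z\le m/d$. Substituting this bound back proves the theorem.
\end{proof}

In the other direction we use the shadow count of \cite{ZW}.

\begin{lemma}\label{shadow}
$\displaystyle x\ge\frac{j-t}{i}\cdot\frac{m}{d+v+1}$.
\end{lemma}

\begin{proof}
Each member of $\cE$ lies in $s-i=j-t$ of the $i$-subsets of $[s-1]$, and each $i$-set contains at most $i$ members of $\cE$. So at least $\frac{j-t}i|\cE|$ sets $G\in\binom{[s-1]}i$ contain a member of $\cE$. Each such $G$ equals $(A-s+p)\cap[s]$ for some $A\in\cP$ and $p\in[s-1]\setminus A$, and $A-s+p\in\cA$ because $\cA$ is left-compressed. By Lemma \ref{tight}(ii), all $\binom m{u-1}$ of the $k$-sets $F$ with $F\cap[s-1]=G$ lie in $\cA$. They are not in $\cP$, since $|G|=i$. Thus
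\[
|\cA\setminus\cP|\ge\frac{j-t}i|\cE|\binom m{u-1}.
\]
Now divide by \eqref{P}, and note that $m-u+1=d+v+1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $(\cA,\cB)$ be an optimal pair of left-compressed families. We claim that $\cA=\cB=\cF_0$ or $\cA=\cB=\cF_1$. Keep the notation of Section 3, and assume by symmetry that $i\le j$, so that $u\ge v$.

If $j=t$, then $s=t$. Both families then lie in $\cF_0$, and they equal $\cF_0$ by optimality. Three cases remain.

\medskip\noindent
\textbf{Case 1}: $j\ge t+2$. Here $v+1\le k-t$, so \eqref{d} gives $d\ge(t-1)(v+1)$, and hence $m=d+u+v>(t+1)v$. By Lemma \ref{shadow} and Theorem \ref{key},
\begin{equation}\label{chain}
\frac2{t+2}\le\frac{j-t}j\le\frac{j-t}i\le\frac vm\cdot\frac{d+v+1}d<\frac1{t+1}\cdot\frac t{t-1}.
\end{equation}
The outer terms give $t(t-2)<2$, which is false for $t\ge3$.

\medskip\noindent
\textbf{Case 2}: $i=t$ and $j=t+1$. Here $s=t+1$, and $A_0\cap[s]=[t+1]-p$ for some $p\le t$. The set $A_0-s+p\in\cA$ meets $[s]$ in $[t]$. So by \eqref{s} every member of $\cB$ contains $[t+1]$, while every member of $\cA$ contains a $t$-subset of $[t+1]$. Since $n-t>(t+1)(k-t)$,
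\[
|\cA||\cB|\le(t+1)\binom{n-t}{k-t}\binom{n-t-1}{k-t-1}<\binom{n-t}{k-t}^2=|\cF_0|^2,
\]
contrary to optimality.

\medskip\noindent
\textbf{Case 3}: $i=j=t+1$. Here $s=t+2$ and $u=v=k-t\le d$, so $x,y\le1$ by Theorem \ref{key}. Suppose that $\cA\not\subseteq\cF_1$. Then some member of $\cA$ has exactly $t$ elements in $[s]$, and by left-compression some member meets $[s]$ in $[t]$. Hence $\cF_0\subseteq\cA$ by Lemma \ref{tight}(ii), and $\cB\subseteq\cF_0$ by \eqref{s}. Two members of $\cF_0$ cannot form a tight pair, so $\cF_0\subseteq\cA\setminus\cP$. On the other hand, $\cP$ is a subfamily of $\cF_1$, and a proper one because all its members contain $s$. By \eqref{F01} we get $x>|\cF_0|/|\cF_1|\ge1$, a contradiction. Thus $\cA\subseteq\cF_1$, and likewise $\cB\subseteq\cF_1$. Optimality gives $\cA=\cB=\cF_1$, and the claim is proved.

\medskip
Now let $(\cA,\cB)$ be any optimal pair. A sequence of shifts takes it to an optimal pair of left-compressed families, that is, to $(\cF_r,\cF_r)$ with $r\in\{0,1\}$. By \eqref{F01}, the maximum product is therefore $|\cF_0|^2=\binom{n-t}{k-t}^2$. Undoing the shifts one at a time with Lemma \ref{undo} shows that $\cA=\cB$. Finally, the bound applied to two equal families shows that the maximum size of a $t$-intersecting family is $\binom{n-t}{k-t}$. So the optimal pairs are exactly those in which $\cA=\cB$ is a $t$-intersecting family of maximum size.\qed

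\section{Appendix}

\begin{theo}[Tanaka and Tokushige \cite{TT}]
Theorem \ref{main} also holds for $t=2$.
\end{theo}

\begin{proof}
The assumption $t\ge3$ was used only in the last line of Case 1. For $t=2$, that case has $j\ge4$, and \eqref{chain} gives $3(j-2)<2i\le2j$. Hence $i=j=b+2$ and $s=2b+2$ with $b\in\{2,3\}$.

Put $h=k-2\ge b$ and $N=n-k\ge2h+1$, and write $(a)_b=a(a-1)\cdots(a-b+1)$. Theorem \ref{key} and \eqref{d} give $1+x\le(2h+1-b)/h$, and clearly $|\cE|\le\binom{2b+1}{b+1}$. As $|\cA|=(1+x)|\cP|$, it follows from \eqref{P} that
\[
\frac{|\cA|}{|\cF_0|}\le\frac{2h+1-b}h\binom{2b+1}{b+1}\frac{(h)_b(N)_b}{(N+h)_{2b}}.
\]
Passing from $N-1$ to $N$ multiplies the right side by $\frac{N(N+h-2b)}{(N-b)(N+h)}$, which is at most $1$ since $N\ge h$. So the right side is at most its value $c_b$ at $N=2h+1$. We have
\[
c_2=\frac{20}3\cdot\frac{4h^2-1}{9h^2-1}\cdot\frac{h-1}{3h-2}<\frac{20}3\cdot\frac49\cdot\frac13<1,
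\qquad
c_3=\frac73\cdot\frac{h-2}{3h-4}\,c_2<c_2.
\]
Thus $|\cA|<|\cF_0|$. Since $i=j$, the same holds for $\cB$, contrary to optimality. So Case 1 does not occur, and the rest of Section 4 applies unchanged.
\end{proof}

\end{document}
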